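\documentclass[12pt]{amsproc}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title{Strictly nested lattice tiles in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice tiles that lie in the interior of their own dilates are constructed in $\R^n$, as finite unions of cubes, for every expansive integer matrix $A$ with $|\det A|>n$. No other integer dilation has such a tile, so this determines the strictly expansive matrices of Bownik and Speegle in every dimension. We also decide when the tile can be centrally symmetric, and show that $N$-fold tiles of this kind exist exactly when $N(|\det A|-1)\geq n$.
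\end{abstract}

\maketitle

\section{Introduction}

An $n\times n$ integer matrix $A$ is \textit{expansive} if its spectrum lies outside the closed unit disk. It is \textit{strictly expansive} if, in addition, some compact set $K\subset\R^n$ tiles by $\Z^n$ and lies in the interior of its own dilate:
$$\sum_{k\in\Z^n}\mathbf 1_K(x+k)=1\quad a.e.\ x\in\R^n,\mbox{ and}$$
$$K\subset AK^\circ .$$
The second condition leaves a gap of positive width between $K$ and the boundary of $AK$. For $A=2$ and $K=[-\frac12,\frac12]$, this gap is the room in which Shannon's scaling function is smoothed into Meyer's \cite{mey}.

Bownik and Speegle \cite{bs} introduced strictly expansive matrices in order to carry Meyer's construction over to general dilations. They showed that each such matrix gives an orthonormal basis generated by $|\det A|-1$ band-limited Schwartz wavelets. Bownik \cite{bow} later extended the notion to non-integer dilations, and it also serves as a test problem in the study of simultaneous tilings \cite{sp}.

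Without the gap, the tiling problem is always solvable. Tiles with $K\subset AK$ were found by Gu and Han \cite{gh} for $|\det A|=2$, and by Bownik, Rzeszotnik and Speegle \cite{brs} for all expansive integer matrices. Much less has been known about the strict inclusion. In the plane, it was obtained in \cite{bs} for $|\det A|\geq3$, apart from one integral similarity class, by reducing $A$ to a normal form. In 2025, Speegle \cite{sp} obtained it in all dimensions for strictly diagonally dominant expansive matrices whose graph is strongly connected. He also proved that when $|\det A|=2$ and $n\geq2$, the set $K$ cannot be symmetric, cannot be convex, and cannot have connected boundary. He posed the problem of finding criteria for strict expansiveness in dimension $n$, noted that no expansive integer matrix was known to lack the property, and left open the case of $\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$.

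A related problem, with no dilation in it, was recently settled by Caragea, Kolountzakis and Pfander \cite{ckp}. They characterized the pairs of lattices for which some bounded tile for the first has a neighborhood that packs by the second. A set $K$ as above is such a tile for the pair $\Z^n$, $A\Z^n$, so their theorem already gives a necessary condition for strict expansiveness, and we claim no priority for that direction. It does not give a sufficient condition, because here the neighborhood must be the dilate of $K$ itself.

In this paper we prove that \textit{an expansive integer $n\times n$ matrix is strictly expansive if and only if $|\det A|>n$}. The construction needs no normal forms. It rests on the idea by which Merrill \cite{mer} built wavelet sets out of finitely many convex pieces. She starts from a lattice tile, cuts out a piece somewhat larger than the part that behaves badly under dilation, and moves it by an integer vector to form a satellite whose dilate lands in a prescribed place. Cutting out too much is what lets a single step replace the infinite iteration of \cite{bl}. Merrill's starting tile is a skewed copy of Stein's notched cube \cite{st}, which suits matrices with a scalar power. Ours is the Dirichlet cell of a gauge adapted to $A$, and the piece we cut out is a collar along its whole boundary. A similar surgery, near two boundary points of a convex tile, appears in \cite{sp}.

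Section 2 derives the necessary conditions from Lebesgue's covering theorem, and then produces Dirichlet cells whose walls are in general position. Section 3 trims these cells and adds the satellites. Theorem \ref{main} gives the characterization, in a form that also covers $N$-fold tiles, and so says how much multiplicity is needed when $|\det A|\leq n$. Theorem \ref{sym} decides when $K$ can be centrally symmetric, a question raised in \cite{sp}. Corollary \ref{flat} restates both results in terms of scaling functions, and the examples that close the section treat borderline matrices.

\section{Tiling with Dirichlet cells}

Throughout, $A$ is an expansive integer $n\times n$ matrix, $b=|\det A|\geq 2$, and $N$ is a positive integer. Each coset of $\Z^n$ is a union of $b$ cosets of $A\Z^n$. For $E\subset\R^n$ put
$$m_E(x)=\#\big(E\cap(x+\Z^n)\big).$$
An inequality for $m_E$ is understood to hold at every point unless we say otherwise. An \textit{$N$-tile} is a compact set $K$ with $m_K=N$ almost everywhere, and it is \textit{strictly nested} if $K\subset AK^\circ$. For any $N$-tile, the sets $\{m_K<N\}$ and $\{m_{K^\circ}>N\}$ are open and null, hence empty. Thus
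\begin{equation}\label{everywhere}
m_{K^\circ}\leq N\leq m_K .
\end{equation}

The only topological input is the following theorem of Lebesgue.

\begin{lemma}\label{leb}
If a cube in $\R^n$ is covered by finitely many open sets, none of which meets two opposite faces, then some point lies in at least $n+1$ of the sets.
\end{lemma}
\begin{proof}
The statement for closed sets is in \cite[Chapter IV]{hw}, and a finite open cover of a cube can be shrunk to a closed one.
\end{proof}

The barycentric refinement familiar from dimension theory turns this into a statement about multiple covers.

\begin{lemma}\label{multi}
If $U$ is a bounded open set with $m_U\geq N$, then $m_U(x)\geq N+n$ for some $x$.
\end{lemma}
\begin{proof}
Let $t_k(x)=\operatorname{dist}(x+k,\R^n\setminus U)$ for $k\in\Z^n$, and let $S(x)=\{k:t_k(x)>0\}$, a set with $m_U(x)$ elements. For each finite $S\subset\Z^n$ with at least $N$ elements, define
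$$V_S=\Big\{x:\ \min_{k\in S}t_k(x)>\sup_{k\notin S}t_k(x)\Big\}.$$
On a bounded set all but finitely many $t_k$ vanish identically. Hence each $V_S$ is open, and only finitely many of them meet a given cube. They cover $\R^n$, since $x\in V_{S(x)}$. Each lies in a translate of $U$, so their diameters are uniformly bounded.

If $x\in V_S\cap V_{S'}$, then one of $S,S'$ contains the other, since $k\in S\setminus S'$ and $k'\in S'\setminus S$ would give $t_k(x)>t_{k'}(x)>t_k(x)$. The sets $S$ with $x\in V_S$ therefore form a chain of subsets of $S(x)$, each of size at least $N$. There are at most $m_U(x)-N+1$ of them. Now apply Lemma \ref{leb} to a large cube.
\end{proof}

This yields all the obstructions we need. The argument for the second of them extends the one used in \cite{sp} for determinant 2.

\begin{theorem}\label{obstruct}
Let $U$ be a bounded open set with $m_U\geq N$ and $m_{A^{-1}U}\leq N$. Then $N(b-1)\geq n$. If moreover $N=1$ and $U=-U$, then $2\Z^n$ is not a proper subgroup of $A\Z^n$. The hypotheses on $m_U$ and $m_{A^{-1}U}$ hold for $U=AK^\circ$ whenever $K$ is a strictly nested $N$-tile.
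\end{theorem}
\begin{proof}
Since $m_{A^{-1}U}\leq N$, each coset of $A\Z^n$ contains at most $N$ points of $U$. Thus $m_U\leq bN$, and Lemma \ref{multi} gives $N+n\leq bN$.

Suppose that $N=1$, $U=-U$ and $2\Z^n\subsetneq A\Z^n$. Choose $v\in A\Z^n\setminus2\Z^n$ and then $y\in U\cap(\frac12v+\Z^n)$. We have $y\neq0$ and $2y\in v+2\Z^n\subset A\Z^n$. So $y$ and $-y$ are two points of $U$ in one coset of $A\Z^n$, a contradiction.

The last assertion follows from (\ref{everywhere}) and $K\subset AK^\circ$.
\end{proof}

We turn to the construction. By a \textit{gauge} we mean a continuous function $\rho$ on $\R^n$, positive away from the origin, such that
$$\rho(Ay)=2\rho(y).$$
Up to a power, these are continuous versions of the homogeneous quasi-norms of \cite{lr,bow03}. Since $\|A^{-j}\|\to0$ as $j\to\infty$, the dilates $A^jR$, $j\in\Z$, of the shell $R=\{1\leq|y|\leq\|A\|\}$ cover $\R^n\setminus\{0\}$. For the same reason, if $E$ and $E'$ are compact subsets of $\R^n\setminus\{0\}$, then $A^jE$ meets $E'$ for only finitely many $j$. A positive continuous solution of $\rho(Ay)=2\rho(y)$ on $\R^n\setminus\{0\}$ is comparable to $2^j$ on $A^jR$. It therefore extends to a gauge, and it tends to infinity with $|y|$.

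We will select points from each coset of $\Z^n$ according to their gauge, so we want ties to be rare. A coset has $n$ degrees of freedom, and the next lemma says that $n$ ties are all we have to allow. To treat symmetric tiles at the same time, let $\Sigma$ be either of the groups $\{1\}$ and $\{1,-1\}$.

\begin{lemma}\label{generic}
There is a $\Sigma$-invariant gauge $\rho$ with the following properties.
\begin{enumerate}
\item[(a)] If $x\notin\Q^n$, then $\rho$ is one-to-one on $x+\Z^n$ after at most $n$ points are deleted.
\item[(b)] If $y,z\in\Q^n$ and $\rho(y)=\rho(z)$, then $z\in\Sigma y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the space of real $\Sigma$-invariant $C^1$ functions on $\R^n\setminus\{0\}$ with $h(Ay)=2h(y)$, normed by $\max_R(|h|+|\nabla h|)$. This norm controls $h$ and $\nabla h$ on every compact subset of $\R^n\setminus\{0\}$, so $\mathcal H$ is a Banach space. If $\chi$ is smooth with compact support in $\R^n\setminus\{0\}$, then the locally finite sum
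$$h_\chi(y)=\sum_{\sigma\in\Sigma}\sum_{j\in\Z}2^{-j}\chi(\sigma A^jy)$$
belongs to $\mathcal H$. It is positive if $\chi\geq0$ and $\chi>0$ on $R$. Hence the positive functions form a nonempty open subset of $\mathcal H$, and each of them extends to a gauge. By Baire's theorem, it suffices to find countably many dense open subsets of $\mathcal H$ whose common positive elements satisfy (a) and (b).

The matrix $I-\sigma A^j$ is invertible unless $(\sigma,j)=(1,0)$. So the group $\Gamma=\{\sigma A^j\}$ acts freely on $\R^n\setminus\{0\}$, and its orbits do not accumulate there. We claim that if $p_0,\dots,p_s$ are nonzero points in distinct $\Gamma$-orbits, then
\begin{equation}\label{bump}
\mbox{some }\beta\in\mathcal H\mbox{ equals }1\mbox{ near }p_0\mbox{ and }0\mbox{ near }p_1,\dots,p_s.
\end{equation}
Indeed, take $\beta=h_\chi$, where $\chi=1$ near $p_0$ and the support of $\chi$ contains no other point of these orbits.

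We first arrange (b). If $y$ and $z$ are nonzero rational points in different orbits, then $\{h:h(y)\neq h(z)\}$ is open, and it is dense by (\ref{bump}). There are countably many such pairs. The other pairs satisfy (b) for every $\Sigma$-invariant gauge, because $\rho(\sigma A^jy)=2^j\rho(y)$ and $\rho$ vanishes only at the origin.

Now consider (a). Keep one point of $x+\Z^n$ for each value that $\rho$ takes there, and delete the rest. If more than $n$ points are deleted, then there are distinct $k_0,\dots,k_n\in\Z^n$, and $l_0,\dots,l_n\in\Z^n\setminus\{k_0,\dots,k_n\}$, such that $F_\rho(x)=0$, where
$$F_h(x)=\big(h(x+k_i)-h(x+l_i)\big)_{i=0}^n\in\R^{n+1}.$$
There are countably many choices of the $k_i$ and $l_i$. Fix one, and let $x_0\notin\Q^n$. Distinct points of $x_0+\Z^n$ lie in distinct orbits, since $x_0+k'=\sigma A^j(x_0+k)$ with $(\sigma,j)\neq(1,0)$ would force $x_0$ to be rational. By (\ref{bump}), there are $\beta_0,\dots,\beta_n\in\mathcal H$ and a closed ball $B$ centered at $x_0$ such that all $B+k_i$ and $B+l_i$ avoid the origin, and $F_{\beta_i}$ is constantly the $i$th standard basis vector on $B$. For $h\in\mathcal H$ and $t\in\R^{n+1}$, we then have
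$$F_{h-\sum t_i\beta_i}=F_h-t\quad\mbox{on }B.$$
The set $F_h(B)$ is a $C^1$ image of an $n$-dimensional ball, so it is null in $\R^{n+1}$ and omits arbitrarily small vectors $t$. Thus the open set $\{h:0\notin F_h(B)\}$ is dense. The interiors of countably many such balls cover $\R^n\setminus\Q^n$. The corresponding dense open sets, for all choices of the $k_i$ and $l_i$, give (a).
\end{proof}

Given a gauge $\rho$, let $\mu(y)$ be the $N$th smallest of the numbers $\rho(y+k)$, $k\in\Z^n\setminus\{0\}$, counted with multiplicity. The \textit{Dirichlet cell} of order $N$ is
$$D=\{y:\rho(y)<\mu(y)\}.$$

\begin{lemma}\label{cell}
The function $\mu$ is bounded and continuous, and $\mu(Ay)\leq2\mu(y)$. The cell $D$ is a bounded open set containing the origin. If a coset of $\Z^n$ is listed as $y_1,y_2,\dots$ in order of nondecreasing gauge, then
\begin{equation}\label{select}
y_j\in D\quad\mbox{if and only if}\quad\rho(y_j)<\rho(y_{N+1}).
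\end{equation}
In particular, $m_D\leq N$.
\end{lemma}
\begin{proof}
The box $[0,N+1]\times[0,1]^{n-1}$ contains at least $N+1$ points of every coset, so $\mu$ is bounded by the maximum of $\rho$ on this box. Since $\rho$ tends to infinity, $\mu$ is locally the $N$th smallest of finitely many continuous functions. Hence $\mu$ is continuous, and $D$ is open and bounded. Also $\mu(0)>0=\rho(0)$.

The numbers $2\rho(y+k)=\rho(Ay+Ak)$, $k\neq0$, form a subfamily of those that define $\mu(Ay)$, because $A\Z^n\subset\Z^n$. This gives $\mu(Ay)\leq2\mu(y)$. Finally, $\mu(y_j)=\rho(y_{N+1})$ for $j\leq N$, while $\mu(y_j)=\rho(y_N)\leq\rho(y_j)$ for $j>N$. This gives (\ref{select}).
\end{proof}

\section{Dirichlet cells with satellites}

Lemma \ref{cell} shows that $A^{-1}D\subset D$. However, $A^{-1}$ may carry part of the boundary of $D$ into that boundary, so the inclusion need not be strict. Following the idea of \cite{mer}, we cut out more than the offending set, namely a thin collar along all of $\partial D$. The collar is made thicker where the gauge is larger, so that what remains is mapped by $A^{-1}$ into its own interior.

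\begin{lemma}\label{trim}
Suppose that $m_{AD}\geq N$. Then there is a compact set $P\subset D$ such that
\begin{equation}\label{core}
m_P\leq N,\qquad P\subset AP^\circ,\qquad m_{AP^\circ}\geq N.
\end{equation}
If $\rho$ is even, then $P=-P$.
\end{lemma}
\begin{proof}
For $\epsilon>0$ let
$$P_\epsilon=\{\rho+\epsilon\rho^2\leq\mu\},\qquad O_\epsilon=\{\rho+\epsilon\rho^2<\mu\}.$$
Then $0\in O_\epsilon\subset P_\epsilon^\circ$ and $P_\epsilon\subset D$. So $P_\epsilon$ is compact and $m_{P_\epsilon}\leq N$. If $y\in P_\epsilon\setminus\{0\}$ and $z=A^{-1}y$, then by Lemma \ref{cell},
$$\rho(z)+\epsilon\rho(z)^2=\tfrac12\left(\rho(y)+\tfrac\epsilon2\rho(y)^2\right)<\tfrac12\mu(y)\leq\mu(z).$$
Hence $P_\epsilon\subset AO_\epsilon\subset AP_\epsilon^\circ$.

As $\epsilon$ decreases to 0, the sets $O_\epsilon$ increase to $D$. By hypothesis, the open periodic sets $\{m_{AO_\epsilon}\geq N\}$ then increase to $\R^n$. Since $\R^n/\Z^n$ is compact, one of them equals $\R^n$, and we take $P=P_\epsilon$ for this $\epsilon$. If $\rho$ is even, so is $\mu$, and $P$ is symmetric.
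\end{proof}

Next we restore the tiling property. The missing collar is cut into small cubes, and each is moved by an integer vector into $AP^\circ$. The resulting satellites are carried by $A^{-1}$ into the interior of $P$, which is left untouched, so no second round of corrections is needed.

\begin{lemma}\label{satellite}
If a compact set $P$ satisfies (\ref{core}), then there is a strictly nested $N$-tile $K\supset P$ that is a finite union of cubes. If $P=-P$, we can take $K=-K$.
\end{lemma}
\begin{proof}
Write $U=AP^\circ$. Since $P$ is compact and $U$ is bounded and open, every $x\in[-\frac12,\frac12]^n$ has an open neighborhood $G_x$ such that, for all $k\in\Z^n$,
$$x+k\notin P\ \Longrightarrow\ (G_x+k)\cap P=\emptyset,\qquad x+k\in U\ \Longrightarrow\ G_x+k\subset U.$$
Divide $[-\frac12,\frac12]^n$ into $r^n$ equal closed cubes, with $r$ even and so large that each cube $Q$ lies in some $G_x$. For such an $x$, (\ref{core}) allows us to choose a set $S_Q$ of exactly $N$ integer vectors with
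$$\{k:x+k\in P\}\subset S_Q\subset\{k:x+k\in U\}.$$
Then
\begin{equation}\label{choice}
Q+S_Q\subset U,\qquad\mbox{and}\qquad(Q+k)\cap P=\emptyset\ \mbox{ for }k\notin S_Q.
\end{equation}
The set $K=\bigcup_Q(Q+S_Q)$ is an $N$-tile, and (\ref{choice}) gives $P\subset K\subset U$. Therefore $K\subset AP^\circ\subset AK^\circ$.

Suppose that $P=-P$. Since $r$ is even, no cube $Q$ equals $-Q$. Choose $S_Q$ as above for one cube of each pair, and put $S_{-Q}=-S_Q$. Then (\ref{choice}) still holds, and $K$ is symmetric.
\end{proof}

It remains to check the hypothesis of Lemma \ref{trim}. This is where the determinant enters.

\begin{theorem}\label{main}
Let $A$ be an expansive integer $n\times n$ matrix and let $N\geq1$. A strictly nested $N$-tile exists if and only if
$$N(|\det A|-1)\geq n,$$
and it can then be taken to be a finite union of cubes. In particular, $A$ is strictly expansive if and only if $|\det A|>n$.
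\end{theorem}
\begin{proof}
Necessity is Theorem \ref{obstruct}. Assume that $N(b-1)\geq n$, and take $\rho$ from Lemma \ref{generic} with $\Sigma=\{1\}$. By Lemmas \ref{trim} and \ref{satellite}, it is enough to prove that $m_{AD}\geq N$.

Fix $x\in\R^n$ and split $x+\Z^n$ into cosets $C_1,\dots,C_b$ of $A\Z^n$. List $C_i$ as $y_1,y_2,\dots$ in order of nondecreasing gauge, and let $d_i$ be the number of $j\leq N$ with $\rho(y_j)=\rho(y_{N+1})$. The map $A^{-1}$ takes $C_i$ onto a coset of $\Z^n$ and halves the gauge. So by (\ref{select}), $C_i$ contains exactly $N-d_i$ points of $AD$, and
\begin{equation}\label{count}
m_{AD}(x)=bN-\sum_{i=1}^bd_i.
\end{equation}
The coset $C_i$ contains $d_i+1$ points of equal gauge. Hence at least $d_i$ points must be deleted from $C_i$ before $\rho$ becomes one-to-one there. If $x\notin\Q^n$, Lemma \ref{generic}(a) gives $\sum d_i\leq n$, so that $m_{AD}(x)\geq bN-n\geq N$. If $x\in\Q^n$, Lemma \ref{generic}(b) gives $d_i=0$ for all $i$, so that $m_{AD}(x)=bN$.
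\end{proof}

\begin{remark}
The least multiplicity of a strictly nested tile is $\lceil n/(|\det A|-1)\rceil$. The tile is obtained from a category argument, and the proof gives no bound on the number of cubes. The inclusion $A\Z^n\subset\Z^n$ is used essentially in Lemma \ref{cell}, so we do not classify the non-integer dilations considered in \cite{bow}. Still, the condition $A^{-1}K\subset K^\circ$ is open in $A$, so the same $K$ serves for all real matrices close enough to $A$.
\end{remark}

The second theorem runs the same construction with an even gauge. Ties between $y$ and $-y$ are then unavoidable, but they matter for only one family of matrices.

\begin{theorem}\label{sym}
Suppose that $N(|\det A|-1)\geq n$. If $N=1$ and $2\Z^n\subsetneq A\Z^n$, then no strictly nested $N$-tile satisfies $K=-K$. In all other cases there is one that does, and it can be taken to be a finite union of cubes.
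\end{theorem}
\begin{proof}
The first assertion is contained in Theorem \ref{obstruct}. For the second, take $\rho$ from Lemma \ref{generic} with $\Sigma=\{1,-1\}$. By the symmetric forms of Lemmas \ref{trim} and \ref{satellite}, we again need only show that $m_{AD}\geq N$. Formula (\ref{count}) and the argument for $x\notin\Q^n$ are unchanged.

Let $x\in\Q^n$. By Lemma \ref{generic}(b), at most two points of $C_i$ have the same gauge, so $d_i\leq1$. If $N\geq2$, then $m_{AD}(x)\geq b(N-1)\geq N$, as required.

If $N=1$, then $m_{AD}(x)\geq1$ unless every $d_i$ equals 1. In that case $\rho$ attains its minimum on each $C_i$ at two distinct points $y$ and $-y$. It follows that $0\notin C_i$, and that $2y\in A\Z^n$, whence $2C_i\subset A\Z^n$. Taking the union over $i$, we find that $x\notin\Z^n$ and $2x+2\Z^n\subset A\Z^n$. Thus $A\Z^n$ contains both $2\Z^n$ and the point $2x\notin2\Z^n$, which is the excluded case.
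\end{proof}

These theorems have an analytic counterpart. Call $\varphi\in L^2(\R^n)$ \textit{flat} if its Fourier transform is continuous and compactly supported, and for all $\xi$,
$$\sum_{k\in\Z^n}|\widehat\varphi(\xi+k)|^2=1,\qquad\widehat\varphi(\xi)\neq0\ \Longrightarrow\ \widehat\varphi(A^{-1}\xi)=1.$$
Meyer's scaling function is flat for $A=2$. In general, a flat $\varphi$ has orthonormal translates and satisfies
$$\widehat\varphi(A\xi)=\Big(\sum_{k\in\Z^n}\widehat\varphi\big(A(\xi+k)\big)\Big)\widehat\varphi(\xi).$$
It is thus a scaling function for dilation by the transpose of $A$, whose low-pass filter is simply the periodization of $\widehat\varphi(A\,\cdot)$.

\begin{corollary}\label{flat}
A flat function exists if and only if $|\det A|>n$. A real-valued one exists if and only if, in addition, $2\Z^n$ is not a proper subgroup of $A\Z^n$. In both cases it can be taken in the Schwartz class.
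\end{corollary}
\begin{proof}
If $\varphi$ is flat, then $U=\{\widehat\varphi\neq0\}$ is a bounded open set with $m_U\geq1$. Since $\widehat\varphi=1$ on $A^{-1}U$, we also have $m_{A^{-1}U}\leq1$. If $\varphi$ is real, then $U=-U$. Theorem \ref{obstruct} now gives both necessary conditions.

For the converse we smooth a tile, as in \cite{bs}. Let $K$ be a strictly nested 1-tile from Theorem \ref{main} or Theorem \ref{sym}. Choose a closed ball $B$ centered at the origin with $A^{-1}(K+B)+B\subset K$. Let $\eta\geq0$ be a smooth even function of integral 1 supported in $B$, and put $g=\mathbf 1_K*\eta$. Then $g\geq0$, $\sum_kg(\xi+k)=1$, and $g(A^{-1}\xi)=1$ whenever $g(\xi)\neq0$. Where $g$ equals 1, its other integer translates vanish. Therefore
$$\widehat\varphi(\xi)=g(\xi)\Big(\sum_{k\in\Z^n}g(\xi+k)^2\Big)^{-1/2}$$
defines a flat Schwartz function. If $K=-K$, then $\widehat\varphi$ is real and even, so $\varphi$ is real.
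\end{proof}

Every expansive integer $2\times2$ matrix has band-limited Schwartz wavelets \cite{bs}. So what is lost when $|\det A|\leq n$ is flatness, and not necessarily smoothness.

\begin{example}
In the plane, the strictly expansive matrices are exactly the expansive integer matrices with $|\det A|\geq3$. This decides all the classes left open in \cite{bs}. In particular, $\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$ is not strictly expansive, although by Theorem \ref{sym} it has a symmetric strictly nested 2-tile.
\end{example}

At the threshold $|\det A|=n+1$, a tile can sometimes be written down by hand.

\begin{example}
Let $A=\left(\begin{smallmatrix}0&1\\-3&0\end{smallmatrix}\right)$, for which no convex symmetric tile is strictly nested \cite{sp}. Put
$$R_1=[0,8]\times[-9,11],\qquad R_2=[8,10]\times[-22,-2],$$
$$K=\tfrac1{20}\big(R_1\cup R_2\cup(-R_1)\cup(-R_2)\big).$$
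Then $K$ consists of four columns of height 1 whose bases partition $[-\frac12,\frac12]$, so it is a 1-tile. Since $A^{-1}(u,v)=(-v/3,u)$, we have
$$A^{-1}R_1=[-\tfrac{11}3,3]\times[0,8]\subset(-8,8)\times(-9,9)\subset\big(R_1\cup(-R_1)\big)^\circ,$$
$$A^{-1}R_2=[\tfrac23,\tfrac{22}3]\times[8,10]\subset R_1^\circ.$$
By symmetry, $K$ is strictly nested. The outer columns $\pm\frac1{20}R_2$ play the part of the satellites.
\end{example}

The exception in Theorem \ref{sym} first occurs in dimension 3.

\begin{example}
Let $A=\left(\begin{smallmatrix}2&0&0\\0&0&1\\0&2&0\end{smallmatrix}\right)$. Its eigenvalues are $2$ and $\pm\sqrt2$, and $|\det A|=4$. So $A$ is strictly expansive, even though its lower $2\times2$ block is not. However, $A\Z^3=2\Z\times\Z\times2\Z$ properly contains $2\Z^3$. Thus no strictly nested 1-tile for $A$ is symmetric, and $A$ has flat scaling functions but no real-valued ones.
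\end{example}

\end{document}
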